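\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Bb}{\mathbf B}
\newcommand{\Cb}{\mathbf C}
\newcommand{\Hb}{\mathbf H}
\newcommand{\Ib}{\mathbf I}
\newcommand{\Nb}{\mathbf N}
\newcommand{\Sb}{\mathbf S}
\newcommand{\Ub}{\mathbf U}
\newcommand{\Xb}{\mathbf X}
\newcommand{\Yb}{\mathbf Y}
\newcommand{\vb}{\mathbf v}
\newcommand{\wb}{\mathbf w}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A Short Proof of the Optimality of STORM for the Low SNR Noncoherent MIMO Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The noncoherent multiple-input multiple-output (MIMO) block Rayleigh fading channel is studied at low signal-to-noise ratio (SNR), with a fixed ratio of peak to average power. The main theorem of Srinivasan and Varanasi states that, for blocklength $T\ge 2$, the constellations of $L\le T+1$ points with the largest second order mutual information are exactly those of Space Time Orthogonal Rank one Modulation (STORM). We give a proof that needs only the Cauchy--Schwarz inequality and the completion of a square. It uses no extreme points, duality or Karush--Kuhn--Tucker conditions. The proof also shows that the original statement fails when the peak-to-average ratio is too small. We find the exact threshold and prove each assertion of the theorem for all parameters for which it is true. Finally, the $(T+1)$-point STORM, which the original theorem shows to be nearly optimal among constellations of any size, is exactly optimal.
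\end{abstract}

\section{Introduction}

This paper concerns signal design for a MIMO block Rayleigh fading channel whose coefficients are known at neither end. When the peak and average powers tend to zero in a fixed ratio, the mutual information is quadratic in the SNR. The design problem is to choose the signal matrices and their probabilities so as to maximize the quadratic coefficient.

That coefficient was computed by Hajek and Subramanian \cite{HS}, Prelov and Verd\'u \cite{PV}, and Rao and Hassibi \cite{RH}. It is maximized in \cite{HS} under a bound on the energy of each block, and in \cite{RH} over isotropic inputs. Srinivasan and Varanasi \cite{SV} constrained the average power, the peak power in each space-time slot, and the number $L$ of signals. Their main theorem \cite[Theorem~2]{SV} identifies the optimal constellations for $L\le T+1$, where $T$ is the blocklength. These consist of the zero matrix and $L-1$ equiprobable orthogonal matrices of rank one, and were named STORM. The proof solves two convex maximization problems by finding the vertices of polytopes. It then treats the Karush--Kuhn--Tucker (KKT) conditions for the probabilities case by case, and optimizes over two further parameters.

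The closest related work is by Sethuraman, Wang, Hajek and Lapidoth \cite{SWHL1,SWHL2}. For stationary fading, they show that STORM-type inputs achieve capacity to second order, by means of an upper bound that is quadratic in the duty cycle. Their problem places no limit on the number of signals. We know of no proof of the $L$-point theorem other than that of \cite{SV}.

Our proof rests on two bounds. For $L\ge T+1$, the number of signals can be ignored, since the dimension $T$ already gives a tight bound. For $L\le T$, we single out the weakest signal and bound the objective by a function of its share $q$ of the average energy. Completing a square shows when the best choice is $q=0$. In both cases the structure of STORM is read off from the conditions for equality.

The statement in \cite{SV} needs a correction, because $q=0$ is not always best. For instance, take one transmit antenna, $L=T=2$, and equal peak and average powers. The formula of \cite{SV} then gives a maximum of zero, although two orthogonal signals achieve a positive value. Theorem~\ref{thm:main} below proves each assertion of \cite[Theorem~2]{SV} wherever it holds and supplies a counterexample everywhere else. All exceptions have peak-to-average power ratio below $2$, and below $1.26$ if $L\ge 3$. The separate problem in \cite[Section~IV]{SV}, where the peak power stays fixed, is not treated here.

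We end with notation. Bold capitals are matrices and bold lower case letters are column vectors. We write $\Xb^*$ for the conjugate transpose, $\|\Xb\|_F$ for the Frobenius norm, and $\|\Xb\|_\infty$ for the largest modulus of an entry. The $T\times T$ identity is $\Ib$, and $\mathbf 1$ is the all-ones vector. Logarithms are natural.

\section{System Model}

There are $N_t$ transmit and $N_r$ receive antennas. Over a block of $T$ symbols the output is
\[
\Yb=\Xb\Hb+\Nb ,
\]
where $\Xb\in\mathbb C^{T\times N_t}$ is the input. The entries of $\Hb\in\mathbb C^{N_t\times N_r}$ and $\Nb\in\mathbb C^{T\times N_r}$ are independent $\CN(0,1)$ variables, independent of $\Xb$ and drawn afresh in each block.

An $L$-point constellation is a list $(\Xb_i,P_i)_{i=1}^L$ of signals and probabilities, taken up to order. Zero probabilities are allowed. It is \emph{feasible} if
\begin{equation}\label{eq:constraints}
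\sum_i P_i\tr(\Xb_i\Xb_i^*)\le PT ,\qquad \|\Xb_i\|_\infty\le\sqrt K\quad\text{for all } i .
\end{equation}
The peak power to average power ratio (PPAPR) $\zeta=K/P$ is fixed. As in \cite{SV}, we assume $\zeta N_t\ge 1$, since otherwise the first constraint is redundant. Put
\[
Q=KN_tT,\qquad a=\frac{PT}{Q}=\frac1{\zeta N_t}\in(0,1],\qquad b=1-a .
\]
Thus $Q$ is the largest energy that a signal can have, and $a$ is the largest probability with which that energy can be sent.

\section{Optimal Constellations Under the PPAPR Constraint}

The mutual information per symbol is $I(\Xb;\Yb)=I_{\rm low}P^2+o(P^2)$ as $P\to0$ \cite{HS,PV,RH}, where
\begin{equation}\label{eq:F}
I_{\rm low}=\frac{N_rT}{2a^2}\,F,\qquad
F=\sum_iP_i\tr(\Ab_i^2)-\tr(\bar\Ab^2),\qquad
\Ab_i=\frac{\Xb_i\Xb_i^*}{Q},\qquad \bar\Ab=\sum_iP_i\Ab_i .
\end{equation}
This $I_{\rm low}$ is the objective function of \cite{SV}. The expansion is needed only to interpret it, and is derived in the Appendix. Let $I^*_{{\rm low},L}$ be the maximum of $I_{\rm low}$ over feasible $L$-point constellations, and let $I^*_{\rm low}=\sup_L I^*_{{\rm low},L}$.

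Call a signal \emph{saturated} if it has rank one and all its entries have modulus $\sqrt K$. Call $\Xb_i$ and $\Xb_j$ \emph{orthogonal} if $\Xb_i^*\Xb_j=\mathbf 0$. For $2\le L\le T+1$, an \emph{$L$-point STORM} consists of $L-1$ pairwise orthogonal saturated signals, each of probability $a/(L-1)$, and the zero signal, of probability $b$.

Equivalently, and as written in \cite{SV}, the nonzero signals are $\sqrt K\,\vb_i\wb_i^*$, where the $\vb_i$ are distinct columns of a unitary matrix and all entries of $\vb_i\wb_i^*$ have modulus one. The unitary Fourier matrix, with $\wb_i=\sqrt T\,\mathbf 1$, provides $T$ such signals. Define
\begin{equation}\label{eq:bL}
J_L=\frac{N_tN_rT}{2}\left(\zeta-\frac1{(L-1)N_t}\right),\qquad
b_L=\frac{4}{\big(\sqrt{L^2-L}+\sqrt{L^2-3L+4}\,\big)^2}.
\end{equation}

\begin{theorem}[PPAPR-constrained case]\label{thm:main}
Let $T\ge2$.
\begin{enumerate}
\item[(a)] We have
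\[
I^*_{\rm low}=I^*_{{\rm low},T+1}=J_{T+1}=\frac{N_r}2(\zeta N_tT-1).
\]
If $b>0$, the optimal $(T+1)$-point constellations are exactly the STORMs.
\item[(b)] Let $2\le L\le T$. If $b\ge b_L$, then $I^*_{{\rm low},L}=J_L$. If in addition $b>b_L$ or $L=2$, the optimal $L$-point constellations are exactly the STORMs.
\item[(c)] None of these conditions can be relaxed. If $2\le L\le T$ and $b<b_L$, then $I^*_{{\rm low},L}>J_L$. If $3\le L\le T$ and $b=b_L$, or if $L=T+1$ and $b=0$, some optimal $L$-point constellation is not a STORM.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:proof}.

\subsection{Remarks}

\begin{enumerate}
\item Theorem~2 of \cite{SV} asserts the value $J_L$ and the characterization by STORM for all $L\le T+1$, with no condition on $b$. It also asserts that
\[
\tfrac{N_r}2(\zeta N_tT-1)\le I^*_{\rm low}<\tfrac{N_r}2\zeta N_tT .
\]
Part (a) implies both of these bounds and shows that the lower one is an equality.

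\item The condition $b\ge b_L$ says that $\zeta N_t$, the peak-to-average power ratio of STORM, is at least $1/(1-b_L)$. This threshold decreases to $1$ as $L$ grows. It equals $2$ for $L=2$, and is about $1.253$, $1.112$ and $1.063$ for $L=3,4,5$. In particular, the theorem of \cite{SV} holds as printed whenever $\zeta N_t\ge2$.

\item For an example below the threshold, let $L=3\le T$ and $a=5/6$. Three equiprobable orthogonal rank one signals of energies $Q$, $Q$ and $Q/2$ give $F=1/2$, whereas STORM gives $F=35/72$. This constellation has no zero signal and spends all the available power. It therefore falls under Case~4 of the KKT analysis in \cite{SV}, which is left unsolved there.

\item The bound \eqref{eq:dim} below and the Appendix apply to any input distribution once sums are replaced by expectations. Hence the capacity itself is $\frac{N_r}2(\zeta N_tT-1)P^2+O(P^3)$. This is the block fading counterpart of \cite[Corollary~4.1]{SWHL1}.

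\item Several ingredients of the proof are known. The bound \eqref{eq:dim} is the trace argument behind Welch's bound \cite{Welch}, whose equality cases are tight frames \cite{BF}, and it has the same form as the converse in \cite{SWHL1,SWHL2}. The first inequality in \eqref{eq:drop}, which discards cross terms and passes to rank one, is also the opening step in \cite{SV}. The second inequality in \eqref{eq:delta} is the variance bound of Bhatia and Davis \cite{BD}. What we add is the reduction to the weakest signal in \eqref{eq:G} and the identity \eqref{eq:square}.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Write $M=L-1$. Each $\Ab_i$ is positive semidefinite, and \eqref{eq:constraints} gives $\tr\Ab_i\le1$ and $s:=\tr\bar\Ab\le a$. Since the eigenvalues of $\Ab_i$ are nonnegative,
\begin{equation}\label{eq:basic}
\tr(\Ab_i^2)\le(\tr\Ab_i)^2\le\tr\Ab_i .
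\end{equation}
The first inequality is tight iff $\Xb_i$ has rank at most one. Both are tight iff $\Xb_i$ is zero or saturated. Also, $\tr(\Ab_i\Ab_j)=\|\Xb_i^*\Xb_j\|_F^2/Q^2\ge0$, with equality iff the two signals are orthogonal. Expanding \eqref{eq:F} gives
\begin{equation}\label{eq:expand}
F=\sum_iP_i(1-P_i)\tr(\Ab_i^2)-\sum_{i\ne j}P_iP_j\tr(\Ab_i\Ab_j).
\end{equation}
Every $L$-point STORM is feasible, and by \eqref{eq:expand} it has $F=a-a^2/M$, that is, $I_{\rm low}=J_L$. So in (a) and (b) only the upper bounds and their equality cases remain.

\medskip
\noindent\emph{Proof of (a).}
Cauchy--Schwarz applied to the eigenvalues of $\bar\Ab$ gives $\tr(\bar\Ab^2)\ge s^2/T$, with equality iff $\bar\Ab=(s/T)\Ib$. With \eqref{eq:basic}, this shows that for any number of signals
\begin{equation}\label{eq:dim}
F\le s-\frac{s^2}T\le a-\frac{a^2}T ,
\end{equation}
because $s-s^2/T$ is strictly increasing on $[0,1]$ when $T\ge2$. This proves the formula.

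Suppose that equality holds, with $L=T+1$ and $b>0$. Then every signal of positive probability is zero or saturated, and $\bar\Ab=(a/T)\Ib$. The saturated signals have total probability $a<1$, so the zero signal is used and at most $T$ saturated ones are. For these write $\Ab_i=\vb_i\vb_i^*$ with $\|\vb_i\|=1$, and let $\Ub$ have columns $\sqrt{P_i}\,\vb_i$. Then $\Ub\Ub^*=(a/T)\Ib$, so $\Ub$ is square and $\Ub^*\Ub=(a/T)\Ib$. Thus the $T$ vectors $\vb_i$ are orthogonal and each $P_i$ is $a/T$. This is a STORM. \hfill$\blacksquare$

\medskip
\noindent\emph{Proof of (b).}
For now assume only that $b>0$. Since $s\le a\le1$, we can choose numbers $d_i\in[\tr\Ab_i,1]$ with $\sum_iP_id_i=a$. Order the signals so that $d_L$ is the smallest, and put
\[
q_i=P_id_i,\qquad q=q_L\in[0,a],\qquad \delta=\sum_iq_i(1-d_i).
\]
By \eqref{eq:basic} and \eqref{eq:expand},
\begin{equation}\label{eq:drop}
F\le\sum_iP_i(1-P_i)d_i^2=a-\delta-q^2-\sum_{i\le M}q_i^2 .
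\end{equation}
We bound $\delta$ twice, first by its last term and then by using $d_i\ge d_L$:
\begin{equation}\label{eq:delta}
\delta\ge q(1-d_L),\qquad \delta\ge d_L\sum_iP_i(1-d_i)=b\,d_L .
\end{equation}
Adding $b$ times the first bound to $q$ times the second gives $(b+q)\delta\ge bq$. Also, $\sum_{i\le M}q_i^2\ge(a-q)^2/M$ by Cauchy--Schwarz. Therefore
\begin{equation}\label{eq:G}
F\le G(q):=a-\frac{bq}{b+q}-q^2-\frac{(a-q)^2}M .
\end{equation}
Here $G(0)=a-a^2/M$ is the value of STORM. Substituting $a=1-b$ and completing a square,
\begin{align}
G(0)-G(q)&=\frac qM\left[\frac{Mb}{b+q}+L(b+q)-(L-2)b-2\right]\notag\\
&=\frac qM\left[\frac{L(q-q_0)^2}{b+q}+h(b)\right],\label{eq:square}
\end{align}
where
\[
q_0=\sqrt{Mb/L}-b,\qquad h(b)=2\sqrt{LMb}-(L-2)b-2 .
\]
The function $h$ is strictly increasing on $[0,1]$, since $\sqrt{LM}>L-2$. Solving the quadratic in $\sqrt b$ shows that its zero is $b_L$. Hence $b\ge b_L$ implies $F\le G(q)\le G(0)$, which proves the formula.

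Now suppose that $F=G(0)$. If $b>b_L$, then $h(b)>0$. If $L=2$ and $b=b_2=1/2$, then $h(b)=q_0=0$. In either case \eqref{eq:square} forces $q=0$. Equality in \eqref{eq:G} then gives $\delta=0$ and $q_i=a/M$ for $i\le M$. So $d_i=1$ and $P_i=a/M$ for $i\le M$. It follows that $P_L=b>0$, so $d_L=0$ and $\Xb_L=\mathbf 0$. Finally, as $0<P_i<1$, equality in \eqref{eq:drop} gives $\tr(\Ab_i^2)=1$ and $\tr(\Ab_i\Ab_j)=0$ for distinct $i,j\le M$. These $M$ signals are therefore saturated and pairwise orthogonal, and the constellation is a STORM. \hfill$\blacksquare$

\medskip
\noindent\emph{Proof of (c).}
Let $L\le T$ and $b>0$, and fix $q\in[0,a]$. Take $L$ pairwise orthogonal saturated signals. Give each of the first $M$ probability $(a-q)/M$. Multiply the last by $\sqrt{q/(b+q)}$ and give it probability $b+q$. Call this constellation $\mathcal C_q$. It has $s=a$, so it is feasible. With $d_i=\tr\Ab_i$, it gives equality in \eqref{eq:drop} and has $\delta=bq/(b+q)$. Hence its value is $F=G(q)$.

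By \eqref{eq:bL} we have $b_L\le1/2\le M/L$, and the last inequality is strict for $L\ge3$. So if $0<b<b_L$, or if $b=b_L$ and $L\ge3$, then $b<M/L$ and consequently $0<q_0<a$. The constellation $\mathcal C_{q_0}$ has no zero signal, and by \eqref{eq:square} its value is $G(0)-q_0h(b)/M$. It beats STORM when $b<b_L$ and ties with it when $b=b_L$.

It remains to treat $b=0$. If $L\le T$, then $L$ equiprobable, pairwise orthogonal saturated signals give $F=1-1/L>1-1/M$. If $L=T+1$, let $\omega$ be a primitive $L$th root of unity, and use the $L$ equiprobable saturated signals with entries $[\Xb_i]_{tn}=\sqrt K\,\omega^{it}$, $1\le i\le L$. Then $\bar\Ab=\Ib/T$ and $F=1-1/T$. This constellation is optimal by (a), and it has no zero signal. \hfill$\blacksquare$

\subsection{The Optimum Below the Threshold}

The same argument gives the correct value in the range where STORM is not optimal.

\begin{corollary}
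Let $2\le L\le T$. If $b>0$, then
\[
I^*_{{\rm low},L}=\frac{N_rT}{2a^2}\max_{0\le q\le a}G(q),
\]
and $\mathcal C_q$ is optimal for any maximizing $q$. If $b=0$, then $I^*_{{\rm low},L}=\frac{N_rT}2(1-1/L)$.
\end{corollary}

\begin{IEEEproof}
The bound \eqref{eq:G} was proved for all $b>0$, and $\mathcal C_q$ attains it. For $b=0$, \eqref{eq:expand} gives $F\le1-\sum_iP_i^2\le1-1/L$, and this value was attained in the proof of (c).
\end{IEEEproof}

\section{Conclusion}

The optimality of STORM under a PPAPR constraint, together with its converse, follows from two elementary bounds. The dimension bound \eqref{eq:dim} shows that $T+1$ points achieve the largest possible second order mutual information. The bound \eqref{eq:G} reduces the problem with fewer points to one scalar, the energy spent on the weakest signal. Spending nothing on it is optimal exactly when $\zeta N_t\ge1/(1-b_L)$.

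\appendix[Derivation of the second order expansion]

We rederive the known expansion behind \eqref{eq:F}, with an error term that is uniform over feasible inputs. Assume $Q\le1/2$. All implied constants depend only on $T$ and $N_r$. Put
\[
\Sb=\Ib+Q\bar\Ab,\qquad \Bb_i=Q(\Ab_i-\bar\Ab),\qquad \Cb_i=\Sb^{-1/2}\Bb_i\Sb^{-1/2}.
\]
Then $\sum_iP_i\Cb_i=\mathbf 0$, the spectral norm of $\Cb_i$ is at most $Q$, and $\Cb_i=\Bb_i+O(Q^2)$.

Given $\Xb_i$, the matrix $\Sb^{-1/2}\Yb$ has independent $\CN(\mathbf 0,\Ib+\Cb_i)$ columns. Let $f_i$ be its density, let $f=\sum_iP_if_i$, and let $g$ be the density of $\Nb$. With $D$ denoting relative entropy,
\[
T\,I(\Xb;\Yb)=\sum_iP_iD(f_i\|g)-D(f\|g).
\]
The terms of the sum are
\[
D(f_i\|g)=N_r\big[\tr\Cb_i-\log\det(\Ib+\Cb_i)\big]=\frac{N_r}2\tr(\Bb_i^2)+O(Q^3).
\]
For the remaining term we use a Gaussian integral of the kind that appears in \cite[Theorem~4]{SV}. The matrix $\mathbf R_{ij}=(\Ib+\Cb_i)^{-1}+(\Ib+\Cb_j)^{-1}-\Ib$ is positive definite, so
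\[
\int\frac{f_if_j}{g}=\det\big[(\Ib+\Cb_i)\mathbf R_{ij}(\Ib+\Cb_j)\big]^{-N_r}
=\det(\Ib-\Cb_i\Cb_j)^{-N_r}=1+N_r\tr(\Cb_i\Cb_j)+O(Q^4).
\]
Averaging with weights $P_iP_j$ removes the trace term. Since $\log x\le x-1$, we obtain $0\le D(f\|g)\le\int f^2/g-1=O(Q^4)$. Finally, $\sum_iP_i\tr(\Bb_i^2)=Q^2F$ and $Q=PT/a$. Hence
\[
I(\Xb;\Yb)=\frac{N_rQ^2}{2T}F+O(Q^3)=I_{\rm low}P^2+O(Q^3).
\]

\begin{thebibliography}{9}

\bibitem{HS}
B.~Hajek and V.~G. Subramanian, ``Capacity and reliability function for small peak signal constraints,'' \emph{IEEE Trans. Inform. Theory}, vol.~48, no.~4, pp.~828--839, 2002.

\bibitem{PV}
V.~V. Prelov and S.~Verd\'u, ``Second-order asymptotics of mutual information,'' \emph{IEEE Trans. Inform. Theory}, vol.~50, no.~8, pp.~1567--1580, 2004.

\bibitem{RH}
C.~Rao and B.~Hassibi, ``Analysis of multiple-antenna wireless links at low SNR,'' \emph{IEEE Trans. Inform. Theory}, vol.~50, no.~9, pp.~2123--2130, 2004.

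\bibitem{SV}
S.~G. Srinivasan and M.~K. Varanasi, ``Optimal constellations for the low SNR noncoherent MIMO block Rayleigh fading channel,'' arXiv:0706.3710. Statements and numbering refer to the version accepted by \emph{IEEE Trans. Inform. Theory} in August 2008.

\bibitem{SWHL1}
V.~Sethuraman, L.~Wang, B.~Hajek, and A.~Lapidoth, ``Low SNR capacity of fading channels -- MIMO and delay spread,'' in \emph{Proc. IEEE Int. Symp. Inform. Theory}, Nice, 2007; arXiv:cs/0701078.

\bibitem{SWHL2}
V.~Sethuraman, L.~Wang, B.~Hajek, and A.~Lapidoth, ``Low SNR capacity of noncoherent fading channels,'' \emph{IEEE Trans. Inform. Theory}, vol.~55, no.~4, 2009; arXiv:0712.2872.

\bibitem{Welch}
L.~R. Welch, ``Lower bounds on the maximum cross correlation of signals,'' \emph{IEEE Trans. Inform. Theory}, vol.~20, no.~3, pp.~397--399, 1974.

\bibitem{BF}
J.~J. Benedetto and M.~Fickus, ``Finite normalized tight frames,'' \emph{Adv. Comput. Math.}, vol.~18, pp.~357--385, 2003.

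\bibitem{BD}
R.~Bhatia and C.~Davis, ``A better bound on the variance,'' \emph{Amer. Math. Monthly}, vol.~107, no.~4, pp.~353--357, 2000.

\end{thebibliography}

\end{document}
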